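\documentclass[12pt]{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{EXACT ASYMPTOTICS FOR THE SOJOURN TIME DISTRIBUTION IN THE HEAVY-TAILED $GI/GI/1$-PS QUEUE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stationary sojourn time $\V$ in the $GI/GI/1$ processor sharing queue with heavy-tailed service times. Under a size-biased form of subexponentiality, $\PP(\V>t)$ is asymptotic to $1/(\lambda t)$ times the probability that the work arriving in $[0,t]$ exceeds $t$. This holds for all renewal arrivals, and for every discipline in which the service rates of the jobs differ by a bounded factor. We evaluate the formula for regularly varying, lognormal and all subexponential Weibull tails. These include tails lighter than $e^{-\sqrt{x}}$, where the reduced-load equivalence $\PP(\V>t)\sim\PP(B>(1-\rho)t)$ is known to fail. For ordinary processor sharing with finite variances we also give a necessary and sufficient condition for that equivalence. It involves the service distribution only.
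\end{abstract}

\section{Introduction}

Under processor sharing (PS), which goes back to Kleinrock \cite{KL}, a server divides its capacity equally among the jobs present. Short jobs are thus protected from long ones, which matters most when job sizes are highly variable. A basic question is how likely a very long sojourn time is, and what causes it.

We write $\V$ for the stationary sojourn time, $B$ for a service time, $\Fb(x)=\PP(B>x)$ for its tail, $\lambda$ for the arrival rate and $\rho<1$ for the traffic intensity.

For the $M/G/1$-PS queue, Zhen and Knessl \cite{ZK} classified the tail behaviors of $\V$ that arise from service densities
\begin{equation}\label{weib}
b(x)\sim M\,x^q\,e^{-\nu x^r},\qquad x\to\infty,
\end{equation}
with $1\le r\le2$, and from densities with bounded support. For the light-tailed $GI/GI/1$-PS queue, logarithmic asymptotics were obtained by Mandjes and Zwart \cite{MZ}.

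For heavy tails the central result is the reduced-load equivalence
\begin{equation}\label{RL}
\PP(\V>t)\sim\Fb\big((1-\rho)t\big),\qquad t\to\infty .
\end{equation}
With Poisson arrivals it was proved by Zwart and Boxma \cite{ZB} for regularly varying tails, and extended by N\'u\~nez-Queija \cite{NQ}. Guillemin, Robert and Zwart \cite{GRZ} gave sufficient conditions that apply to several variants of the model. Borst, van Ooteghem and Zwart \cite{BOZ} treated renewal arrivals and discriminatory PS, for regularly varying tails and under additional assumptions. Jelenkovi\'c and Mom\v{c}ilovi\'c \cite{JM} proved (\ref{RL}) in the $M/G/1$-PS queue for a class of subexponential tails heavier than $e^{-\sqrt x}$, and showed that it fails for lighter tails. This work is surveyed in \cite{BNZ}.

Three questions remain. What replaces (\ref{RL}) when it fails, for instance when $1/2\le r<1$ in (\ref{weib})? How much of the theory depends on Poisson arrivals, for which the queue length distribution is known? Exactly which service distributions satisfy (\ref{RL})? To our knowledge the first and third are open even for the $M/G/1$-PS queue.

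In this paper we answer the first two questions by the single formula
\begin{equation}\label{main}
\PP(\V>t)\sim\frac{1}{\lambda t}\;\PP\big(\text{the work arriving in $[0,t]$ exceeds $t$}\big).
\end{equation}
The interarrival times need only have a finite mean, the service times satisfy one convolution condition, and the sharing need not be equal. We then evaluate (\ref{main}). For example, with Poisson arrivals and $1/2\le r<2/3$ in (\ref{weib}),
\[
\PP(\V>t)\sim\Fb\big((1-\rho)t\big)\,\exp\Big\{\tfrac12\,\lambda\,\EE[B^2]\,\nu^2r^2(1-\rho)^{2r-2}\,t^{2r-1}\Big\},
\]
and a further term enters the exponent at each of $r=2/3,3/4,\dots$. We answer the third question when the service and interarrival times have finite variances, with no regularity assumption on $\Fb$.

There is related work outside the PS literature. The threshold $e^{-\sqrt x}$ appears in Asmussen, Kl\"uppelberg and Sigman \cite{AKS} and in Foss and Korshunov \cite{FK}, on sampling at a heavy-tailed time. Large deviations of sums beyond this threshold were obtained by Nagaev \cite{NA} and Rozovskii \cite{RO}, and our evaluation of (\ref{main}) adapts their method of truncation and tilting to renewal input. Denisov and Shneer \cite{DS} obtained a formula of the type (\ref{main}) for the $M/G/1$ busy period, using Wiener--Hopf identities.

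Our methods are probabilistic. The main tool is a sample path bound on the residual service times, which takes the place of the product form of the $M/G/1$-PS queue. It is based on the cumulative service per job, familiar from fluid models of PS \cite{GPW}, and it remains valid when a few job sizes are changed arbitrarily. It can therefore be used on rare events. We combine it with the device of iterating a two-summand convolution bound, as in Denisov, Dieker and Shneer \cite[Lemma 2.4]{DDS}.

Section 2 states and discusses the results (Theorems 2.1--2.3). Sections 3 and 4 prove the upper and lower bounds behind (\ref{main}). Section 5 derives the explicit formulas, and Section 6 the criterion for (\ref{RL}). A renewal estimate is proved in the Appendix.

\section{Summary of results}

Job $i\in\mathbb Z$ arrives at time $U_i$ and has size $B_i>0$. The tagged job is job $0$, with $U_0=0$ and sojourn time $\V$. The interarrival times $T_i=U_i-U_{i-1}$ are distributed as $T>0$, with finite mean $a=1/\lambda$. The sizes $B_i$, $i\ne0$, are distributed as $B$, with law $F$ and mean $m$. All these variables, and $B_0$, are independent. We assume that $\rho=\lambda m<1$ and put
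\[
c=1-\rho,\qquad N_t=\max\{i:U_i\le t\},\qquad A_t=\sum_{i=1}^{N_t}B_i .
\]
The tagged job finds the stationary workload, so the system was last empty a finite time ago. We allow $B_0$ to have its own law $G$, with $\Gb(x)>0$ for all $x$. A typical job corresponds to $G=F$.

Fix $w\ge1$. We call a schedule \emph{$w$-fair} if the server works at rate one whenever jobs are present, and at all times the rates of any two jobs present have ratio at most $w$. The rates are otherwise arbitrary. Ordinary PS is the case $w=1$. Discriminatory PS is $w$-fair, and then $G$ may be taken as the service distribution of one class.

Let $B^*$ have the size-biased law $yF(dy)/m$ and be independent of $B_0$. Our condition is
\begin{equation}\label{H}
\PP\big(B_0+\min(B^*,wB_0)>x\big)\sim\Gb(x),\qquad x\to\infty .
\end{equation}
For $G=F$ and $w=1$, the same relation with $B$ in place of $B^*$ is equivalent to subexponentiality. We compare $\{\V>t\}$ with the event
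\[
E_t=\Big\{B_0+\sum_{i=1}^{N_t}\min(B_i,wB_0)>t\Big\},
\]
which involves neither the schedule nor the state found on arrival.

\begin{theorem}\label{T1}
Assume (\ref{H}). For every $w$-fair schedule the following hold as $t\to\infty$.
\begin{enumerate}
\item The symmetric difference of $\{\V>t\}$ and $E_t$ has probability $o(\PP(E_t))$. In particular $\PP(\V>t)\sim\PP(E_t)$.
\item Given $\V>t$, we have $A_t/t\to\rho$ and $\max_{1\le i\le N_t}B_i/t\to0$ in probability.
\item If $G=F$, then
\begin{equation}\label{T1eq}
\PP(\V>t)\sim\frac{\PP(B_0+A_t>t)}{\lambda t}.
\end{equation}
\end{enumerate}
\end{theorem}

Thus a long sojourn is caused by the size of the tagged job, while the other jobs bring their usual load $\rho$. Deviations of $A_t$ of order $o(t)$ can nevertheless change the probability by an unbounded factor. The next theorem computes this factor.

\begin{theorem}\label{T2}
In both cases below, (\ref{H}) holds for all $w$, and the formula holds for every $w$-fair schedule.
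\begin{enumerate}
\item Let $\Gb$ be intermediately regularly varying, that is,
\[
\lim_{\delta\downarrow0}\limsup_{x\to\infty}\Gb((1-\delta)x)/\Gb(x)=1,
\]
and let $F$ be arbitrary. Then $\PP(\V>t)\sim\Gb(ct)$.
\item Let $G=F$ and $\Fb(x)=\ell(x)e^{-g(x)}$, where $\ell$ is regularly varying, $g$ is twice continuously differentiable for large $x$, and
\[
xg'(x)\to\infty,\qquad xg''(x)/g'(x)\to r-1,\qquad 0\le r<1 .
\]
Fix an integer $p\ge2$ with $(p+1)(1-r)>1$, and define $\kappa(\theta)$ for $\theta\ge0$ by
\begin{equation}\label{kappa}
\varphi(\theta)\,\EE\big[e^{-\kappa(\theta)T}\big]=1,\qquad \varphi(\theta)=\sum_{l=0}^p\frac{\EE[B^l]}{l!}\,\theta^l .
\end{equation}
For large $t$ the equations $\theta_t=g'(x_t)$ and $x_t=t\,[1-\kappa'(\theta_t)]$ have a unique solution with $x_t\in[ct/2,t]$, and
\begin{equation}\label{saddle}
\PP(\V>t)\sim\Fb(x_t)\,\exp\big\{t\,[\kappa(\theta_t)-\theta_t\,\kappa'(\theta_t)]\big\}.
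\end{equation}
\end{enumerate}
\end{theorem}

Case 1 allows infinite variance, and competing jobs with much heavier tails than the tagged job. Case 2 includes the lognormal law and (\ref{weib}) for all $0<r<1$. Neither case needs more than a finite mean for $T$. With more moments we can expand the exponent. We set
\[
\sigma^2=\lambda\,\mathrm{Var}(B)+\lambda\rho^2\,\mathrm{Var}(T).
\]

\begin{corollary}\label{C1}
Let $G=F$ have a density satisfying (\ref{weib}) with $0<r<1$, and let all moments of $T$ be finite. Then
\[
\PP(\V>t)\sim\Fb(ct)\,\exp\bigg\{\sum_{l=2}^{\lfloor1/(1-r)\rfloor}d_l\;t^{1-l(1-r)}\bigg\},
\]
where the $d_l$ are the Taylor coefficients at $0$ of the function $\Psi$ in (\ref{Psi}). With $\beta=\nu rc^{r-1}$,
\[
d_2=\frac{\sigma^2\beta^2}{2},\qquad d_3=\beta^3\Big[\frac{\kappa'''(0)}{6}+\frac{(1-r)\sigma^4}{2c}\Big].
\]
\end{corollary}

The sum is empty for $r<1/2$. At $r=1/2$, (\ref{RL}) is off by the constant factor $\exp(\sigma^2\nu^2/(8c))$. For Poisson arrivals $\kappa=\lambda(\varphi-1)$.

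We next characterize (\ref{RL}). Here we do not assume (\ref{H}), or even that $F$ is heavy-tailed. Write $\Fb_I(y)=\int_y^\infty\Fb(u)\,du$.

\begin{theorem}\label{T3}
Consider ordinary PS with $G=F$ of unbounded support, $\EE[B^2]<\infty$ and $\EE[T^2]<\infty$. Then (\ref{RL}) holds if and only if, as $x\to\infty$,
\begin{equation}\label{R1}
\Fb(x-\sqrt x)\sim\Fb(x)
\end{equation}
and
\begin{equation}\label{R2}
J(x):=\int_{(x/2,\;x-\sqrt x]}\big[(2b-x)\,\Fb(x-b)+\Fb_I(x-b)\big]\,F(db)=o\big(\Fb(x)\big).
\end{equation}
\end{theorem}

Condition (\ref{R1}) is the usual square-root insensitivity. In (\ref{R2}), $b$ is the size of the tagged job, and a second large job makes up the deficit $x-b$. The two terms correspond to that job arriving after and before the tagged one. Within the finite variance class, it follows that if (\ref{RL}) holds for one arrival process and one load, then it holds for all of them.

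\section{Derivation of the upper bound for the sojourn time tail}

Throughout, $C$ denotes a constant that may change from line to line. For $x,y\ge0$ let $\chi_y(x)=\max(x-y,\,x/(1+w))$. This is the inverse of the map $b\mapsto b+\min(y,wb)$. Put
\[
R_x(y)=\Gb(\chi_y(x))/\Gb(x),
\]
which is at least $1$ and nondecreasing in $y$. Condition (\ref{H}) says that $\EE[R_x(B^*)]\to1$. A variable $B^e$ with density $\Fb/m$ is stochastically smaller than $B^*$, so (\ref{H}) implies
\begin{equation}\label{He}
\EE[R_x(B^e)]\to1,\qquad x\to\infty.
\end{equation}
This section uses only (\ref{He}), which will matter in Section 6.

From (\ref{He}) we get $R_x(y)\to1$ for some $y>0$. Hence $G$ is long-tailed: $\Gb(x-y)\sim\Gb(x)$ for each $y$. It follows that for every $\delta>0$,
\begin{equation}\label{potter}
\Gb(x-y)\le C_\delta\,e^{\delta y}\,\Gb(x),\qquad x,y\ge0 .
\end{equation}
In particular, probabilities that are exponentially small in $t$ are $o(\Gb(t))$. Define
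\[
\varepsilon(K)=m\sup_{x\ge0}\EE[R_x(B^*);B^*>K],\qquad
\varepsilon_e(K)=m\sup_{x\ge0}\EE[R_x(B^e);B^e>K].
\]
Under (\ref{He}), $\varepsilon_e(K)\to0$ as $K\to\infty$. Indeed, the expectation is at most $\PP(B^e>K)/\Gb(x_0)$ for $x\le x_0$, and at most $\PP(B^e>K)+\EE[R_x(B^e)-1]$ for $x>x_0$. In the same way, $\varepsilon(K)\to0$ under (\ref{H}).

We begin with the sample path bound. Fix $\gamma\in(1,2]$ and $\eta\in(0,1)$ such that
\begin{equation}\label{const}
\gamma(m+\eta)+3\eta\le a,\qquad\text{and put}\quad L=\frac{2\gamma}{\gamma-1}\ge4,\quad \eta_1=\frac{\eta}{wL}.
\end{equation}
Observe the system at some instant, and number the jobs that have already arrived $j=1,2,\dots$, backwards in time. Let $u_j$ be the time since job $j$ arrived, $b_j$ its size and $r_j$ its residual size.

\begin{lemma}\label{L1}
Suppose that $n\ge1$, $K\ge1$ and a set $I$ of indices satisfy
\begin{enumerate}
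\item[(i)] $b_j\le K+j/n$ for all $j\notin I$;
\item[(ii)] $|I|\le\eta_1n$;
\item[(iii)] $\sum_{i\le\gamma j,\;i\notin I}b_i+\eta j<u_j$ for all $j>nK$.
\end{enumerate}
Then under every $w$-fair schedule, $r_j\le(b_j+4K-4j/n)^+$ for all $j$.
\end{lemma}

\begin{proof}
Only the finitely many jobs of the current busy period matter. For such a job $j$, let $s_j$ be the integral, over the last $u_j$ time units, of the smallest rate given to a job present. A job $j$ that is still present has received at least $s_j\ge0$. It therefore suffices to show that $s_j\ge L(j/n-K)$ for all these jobs.

Suppose not, and let $j$ maximize $Lj/n-s_j$. Then $j>nK$, $s_j<Lj/n$, and $s_i-s_j\ge L(i-j)/n$ for $i>j$. If $i>\gamma j$ and $i\notin I$, then
\[
s_i-s_j\ge 2i/n\ge K+i/n\ge b_i,
\]
so job $i$ had left when job $j$ arrived. During the last $u_j$ time units the server was busy, and each job in $I$ received at most $ws_j$. Hence
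\[
u_j\le\sum_{i\le\gamma j,\;i\notin I}b_i+|I|\,wLj/n\le\sum_{i\le\gamma j,\;i\notin I}b_i+\eta j,
\]
which contradicts (iii).
\end{proof}

Now let the $b_j$ be i.i.d.\ with law $F$, and let $u_j$ be the partial sums of an independent sequence of interarrival times. This is what is seen just before time $0$. Put
\[
I_n=\{j:\;b_j-j/n>K\},
\]
which is a.s.\ finite. We call $n$ \emph{good} if (ii) and (iii) hold with $I=I_n$; (i) is then automatic. Let $D_n$ be the event that (iii) fails with $I=I_n$.

\begin{lemma}\label{L2}
We have $\PP(D_n)\le C_0e^{-c_0n}$, where $C_0,c_0>0$ do not depend on $n$ or on $K\ge1$.
\end{lemma}

\begin{proof}
By Chernoff's bound for the lower tail, $u_j\ge(a-\eta)j$ for all $j>n$, outside an event whose probability is exponentially small in $n$. Let $y_i=b_i\one(i\notin I_n)$ and $z_i=(y_i-\EE y_i)/(K+i/n)$. The $z_i$ are independent and centered, $|z_i|\le1$, and
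\[
\sum_i\EE[z_i^2]\le\EE\int_0^\infty\min(1,nB/u)^2\,du=2mn .
\]
By the maximal form of Bernstein's inequality \cite{FR}, $\sup_k|z_1+\dots+z_k|\le\eta n/4$ outside an event whose probability is exponentially small in $n$, uniformly in $K$. Summation by parts then gives, for $j>nK$,
\[
\sum_{i\le\gamma j}(y_i-\EE y_i)\le2\Big(K+\frac{\gamma j}{n}\Big)\frac{\eta n}{4}\le\eta\gamma j .
\]
Since $\EE y_i\le m$, (iii) follows from (\ref{const}).
\end{proof}

Next we merge the jobs of $I_n$ into the tagged job. Write $Y_j=b_j-j/n$. The function $y\mapsto\Gb(\chi_y(x))\one(y>K)$ is nondecreasing. Comparing a sum with an integral, we get for $x\ge0$
\[
\sum_{j\ge1}\EE\big[\Gb(\chi_{Y_j}(x));Y_j>K\big]\le n\int_K^\infty\Gb(\chi_y(x))\,\Fb(y)\,dy\le n\,\varepsilon_e(K)\,\Gb(x).
\]
If $B_0+\sum_{l=1}^k\min(y_l,wB_0)>x$, then $B_0>\chi_{y_k}\circ\dots\circ\chi_{y_1}(x)$, because the increments $\min(y_l,wb)$ are nondecreasing in $b$. We apply the last display $k$ times, summing over ordered $k$-tuples of distinct indices. Each set is counted $k!$ times, so
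\begin{equation}\label{merge}
\sum_{|I|=k}\PP\Big(Y_j>K\;\;\forall j\in I,\;\;B_0+\sum_{j\in I}\min(Y_j,wB_0)>x\Big)\le\frac{(n\varepsilon_e(K))^k}{k!}\,\Gb(x).
\end{equation}
This holds for all $K\ge1$ and all real $x$, since $x<0$ is equivalent to $x=0$.

Now fix $K$ so large that $e\,\varepsilon_e(K)\le c_1:=\min(c_0,\eta_1)/2$. Suppose that $I_n=I$ and that $n$ is not good. Then either $|I|>\eta_1n$, or
\[
\sum_{i\le\gamma j,\;i\notin I}b_i\one(Y_i\le K)+\eta j\ge u_j\quad\text{for some }j>nK .
\]
For a fixed set $I$, the latter event is contained in $D_n$ and is independent of $B_0$ and $(b_j)_{j\in I}$. So (\ref{merge}) and Lemma \ref{L2} give
\begin{align}
\PP\Big(n\text{ not good},\;&B_0+\sum_{j\in I_n}\min(Y_j,wB_0)>x\Big)\nonumber\\
&\le\Gb(x)\sum_{k\ge0}\frac{(n\varepsilon_e(K))^k}{k!}\big(e^{k-\eta_1n}+C_0e^{-c_0n}\big)
\le Ce^{-c_1n}\,\Gb(x).\label{joint}
\end{align}
Taking $x=0$ shows that
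\begin{equation}\label{good}
\PP(n\text{ not good})\le Ce^{-c_1n}.
\end{equation}

\begin{lemma}\label{L3}
Assume (\ref{He}), and let $r_j$ be the residual sizes found by the tagged job. There is a variable $Z$, depending only on $B_0$ and the input before time $0$, such that
\[
B_0+\sum_j\min(r_j,wB_0)\le Z\qquad\text{and}\qquad\PP(Z>x)\sim\Gb(x).
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be the least $n\ge1$ such that $n+1$ is good. It is finite by (\ref{good}). Lemma \ref{L1} gives $r_j\le(b_j+4K-2j/\Lambda)^+$. For $j\notin I_\Lambda$ this is at most $(5K-j/\Lambda)^+$, and these terms sum to at most $13K^2\Lambda$. Also $|I_\Lambda|\le|I_{\Lambda+1}|\le\Lambda$. So we may take
\[
Z=B_0+17K^2\Lambda+\sum_{j\in I_\Lambda}\min(b_j-j/\Lambda,\;wB_0).
\]
If $\Lambda=n\ge2$, then $n$ is not good. By (\ref{joint}) and (\ref{potter}),
\[
\PP(Z>x,\;\Lambda>n_0)\le C\sum_{n>n_0}e^{-c_1n}\,\Gb(x-17K^2n)\le Ce^{-c_1n_0/2}\,\Gb(x).
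\]
If $\Lambda\le n_0$, then for any $K'\ge1$,
\[
Z\le B_0+(17K^2+K')n_0+\sum_{j:\;b_j-j/n_0>K'}\min(b_j-j/n_0,\;wB_0).
\]
Thus (\ref{merge}), with $n_0$ and $K'$ in place of $n$ and $K$, yields
\[
\limsup_{x\to\infty}\PP(Z>x,\;\Lambda\le n_0)/\Gb(x)\le e^{n_0\varepsilon_e(K')} .
\]
Let $K'\to\infty$ and then $n_0\to\infty$. Since $Z\ge B_0$, the lemma follows.
\end{proof}

We can now bound the sojourn time. Define
\[
\Phi_t(x)=x+\sum_{i=1}^{N_t}\min(B_i,wx),
\]
and let $X_t\in(0,t]$ be the root of $\Phi_t(x)=t$. The function $\Phi_t$ has slope at least one. We have $E_t=\{B_0>X_t\}$ and $\PP(E_t)=\EE[\Gb(X_t)]\ge\Gb(t)$. For $\delta>0$, the probability $\PP(N_t>(\lambda+\delta)t)$ is exponentially small in $t$. For fixed $x$ the summands of $\Phi_t(x)$ are bounded, with mean at most $m$. Hence, for each fixed $x$,
\begin{equation}\label{Xlarge}
\PP(X_t\le x)=\PP(\Phi_t(x)\ge t)=o(\Gb(t)).
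\end{equation}

If $\V>t$, then during $[0,t]$ the tagged job receives less than $B_0$, and every other job receives at most $wB_0$. Therefore
\[
t<B_0+\sum_j\min(r_j,wB_0)+\sum_{i=1}^{N_t}\min(B_i,wB_0)\le\Phi_t(Z),
\]
that is, $Z>X_t$. The variables $Z$ and $X_t$ are independent. By Lemma \ref{L3} and (\ref{Xlarge}),
\begin{equation}\label{upper}
\PP(\V>t)\le\PP(Z>X_t)=(1+o(1))\,\PP(E_t).
\end{equation}

\section{Derivation of the lower bound for the sojourn time tail}

We now assume (\ref{H}) and write $\PP_t=\PP(\,\cdot\,|E_t)$. We show that under $\PP_t$ the other jobs hold only a tight amount of work at time $t$, while the total workload tends to infinity.

First we establish laws of large numbers under $\PP_t$. Events of exponentially small $\PP$-probability are negligible under $\PP_t$, and this applies to $\{N_t>(\lambda+\delta)t\}$. Since $\PP(E_t|N_t=n)$ is nondecreasing in $n$,
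\[
\PP_t\big(N_t<(\lambda-\delta)t\big)\le\PP\big(N_t<(\lambda-\delta)t\big)\to0 .
\]
Using also Hoeffding's inequality for i.i.d.\ sums, we obtain for every bounded function $f$, in $\PP_t$-probability,
\begin{equation}\label{lln}
\frac{N_t}{t}\to\lambda,\qquad\frac1{N_t}\sum_{i=1}^{N_t}f(T_i,B_i)\to\EE[f(T,B)].
\end{equation}

To handle large jobs, fix $1\le i\le n$ and condition on $N_t=n$ and on the $B_l$ with $l\ne0,i$. Let $X'\ge X_t$ be the root of $\Phi_t(x)=t$ when the $i$th term is deleted. On $E_t$ we have $B_0+\min(B_i,wB_0)>X'$. So the conditional expectation of $B_i\one(B_i>K)\one_{E_t}$ is at most $\varepsilon(K)\Gb(X')$, while the conditional probability of $E_t$ is at least $\Gb(X')$. Hence, for every $K$,
\begin{equation}\label{ui}
\EE_t\big[B_i\one(B_i>K)\,\big|\,N_t=n\big]\le\varepsilon(K).
\end{equation}
Since $\varepsilon(K)\to0$, (\ref{lln}) and (\ref{ui}) show that, in $\PP_t$-probability,
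\begin{equation}\label{cond}
A_t/t\to\rho,\qquad\max_{1\le i\le N_t}B_i/t\to0 .
\end{equation}

Next we bound the backlog. Put $n_1=\lceil2/\eta_1\rceil$ and $\delta_0=1/(2n_1)\le\eta$. Let $(u_j,b_j)$ be the backward sequence seen at time $t$, with the size of the tagged job replaced by $m$. With $u_0=0$, set
\[
\Gamma_t=\sup_{j\ge0}\;\max\big\{\,|b_1+\dots+b_j-mj|-\delta_0j,\;\;(a-\delta_0)j-u_j\big\}.
\]

\begin{lemma}\label{L4}
\begin{enumerate}
\item Change the sizes of at most two jobs of this sequence arbitrarily. Under every $w$-fair schedule, the remaining jobs hold at most $C_1(1+\Gamma_t)^2$ units of work at time $t$, where $C_1$ is a constant.
\item As $t\to\infty$, $\Gamma_t$ is tight under $\PP$. If (\ref{H}) holds, it is also tight under $\PP_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For part 1, apply Lemma \ref{L1} with $n=n_1$, $K=1+m+2\Gamma_t/\eta$, and $I$ the set of changed jobs. Condition (i) holds because $b_j\le m+2\Gamma_t+2\delta_0j$, and (ii) is clear. For $j>K$, (\ref{const}) gives
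\[
\sum_{i\le\gamma j}b_i+\eta j\le(a-2\eta)j+\Gamma_t<(a-\eta)j-\Gamma_t\le u_j,
\]
which implies (iii). Thus $r_j\le(5K-3j/n_1)^+$ for $j\notin I$, and these terms sum to at most $5K^2n_1$.

For part 2, split the sums defining $\Gamma_t$ into the blocks of indices $N_t,\dots,1$ and $0,-1,\dots$. The second block contributes an a.s.\ finite amount by the strong law, and it is independent of $E_t$. It therefore suffices to prove the following. For each $\alpha\in(0,1)$ there is $j_0$ such that, with probability at least $1-2\alpha-o(1)$, for all $j_0\le j\le N_t$,
\begin{equation}\label{back}
\Big|\frac1j\sum_{i=N_t-j+1}^{N_t}B_i-m\Big|\le\delta_0,\qquad\frac1j\sum_{i=N_t-j+1}^{N_t}T_i\ge a-\delta_0 .
\end{equation}
(The terms with $j<j_0$ are then bounded by a constant, as the partial sums increase.)

We argue under $\PP_t$. Choose $K$ with $\varepsilon(K)\le\alpha\delta_0/4$ and $\EE[\min(T,K)]\ge a-\delta_0/4$. Note that $\EE[B;B>K]\le\varepsilon(K)$. Given $N_t$ and the unordered collection of pairs $(T_i,B_i)$, $1\le i\le N_t$, their order is uniformly random. The averages of $B_i\one(B_i>K)$ over the last $j$ indices thus form a reverse martingale. By Doob's inequality and (\ref{ui}), they all stay below $\delta_0/4$ with probability at least $1-\alpha$.

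The variables $B_i\one(B_i\le K)$ and $\min(T_i,K)$ lie in $[0,K]$. By Hoeffding's inequality for sampling without replacement \cite{HO}, the average of either over the last $j$ indices differs from its full average by more than $\delta_0/4$ with probability at most $2\exp(-j\delta_0^2/(8K^2))$. These bounds are summable in $j$, and the full averages converge by (\ref{lln}). This proves (\ref{back}). Under $\PP$ the argument is the same, with $\EE[B;B>K]$ in place of $\varepsilon(K)$.
\end{proof}

We now complete the proof of Theorem \ref{T1}. Since $G$ is long-tailed, (\ref{Xlarge}) gives $\EE[\Gb(X_t+y)]\sim\EE[\Gb(X_t)]$ for each $y>0$. Thus $B_0-X_t\to\infty$ in $\PP_t$-probability. On $E_t$ the workload at time $t$ is at least
\[
B_0+A_t-t\ge\Phi_t(B_0)-\Phi_t(X_t)\ge B_0-X_t .
\]
By Lemma \ref{L4}, the part of it held by untagged jobs is tight. Hence the tagged job is still present with $\PP_t$-probability tending to one. Together with (\ref{upper}) this proves Case 1. Case 2 then follows from (\ref{cond}).

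For Case 3 let $G=F$. When $B_0$ is a largest of $B_0,\dots,B_{N_t}$, the events $E_t$ and $\{B_0+A_t>t\}$ coincide. By (\ref{cond}), $B_0$ is the unique largest with $\PP_t$-probability tending to one. So (\ref{lln}) and symmetry give, for small $\delta>0$,
\[
\frac{\PP\big(B_0+A_t>t,\;N_t+1\le(\lambda+\delta)t\big)}{(\lambda+\delta)t}\le\PP(E_t)\le(1+o(1))\,\frac{\PP(B_0+A_t>t)}{(\lambda-\delta)t}.
\]
The restriction on $N_t$ removes only an exponentially small probability. Letting $\delta\downarrow0$ proves (\ref{T1eq}).

\section{Derivations of the explicit formulas}

Fix $0<\delta<c/2$ and let
\[
\Omega_t=\Big\{|A_t-\rho t|\le\delta t,\;\max_{1\le i\le N_t}B_i\le\delta t\Big\}.
\]
On $\Omega_t$ the event $E_t$ is the same as $\{B_0>t-A_t\}$. So under (\ref{H}), Theorem \ref{T1} gives
\begin{equation}\label{local}
\PP(\V>t)\sim\EE\big[\Gb(t-A_t);\,\Omega_t\big].
\end{equation}

In Case 1 of Theorem \ref{T2}, $R_x(y)\le\Gb(x/(1+w))/\Gb(x)$ is bounded, and $R_x(y)\to1$ for each $y$. Thus (\ref{H}) holds by bounded convergence. Since $\PP(\Omega_t)\to1$, the right side of (\ref{local}) lies between $(1-o(1))\Gb((c+\delta)t)$ and $\Gb((c-\delta)t)$. We let $\delta\downarrow0$.

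We turn to Case 2. Here $g'$ and $g$ are regularly varying with indices $r-1$ and $r$, and $g(x)/\log x\to\infty$. After changing $g$ on a bounded interval and subtracting a constant, we may assume that $g$ is concave and increasing on $[0,\infty)$ with $g(0)=0$. We have
\begin{equation}\label{mom}
\EE\big[B^l\,e^{\alpha g(B)}\big]<\infty\qquad\text{for all }l\ge0,\;\alpha<1 .
\end{equation}

To verify (\ref{H}), let $x'=\chi_y(x)$ and $d=x-x'$. Then $d\le y$ and $x'\ge d/w$. Choose $\alpha$ with $(1+1/w)^r-w^{-r}<\alpha<1$. By concavity and regular variation,
\[
g(x)-g(x')\le g(d+d/w)-g(d/w)\le\alpha g(d)+C\le\alpha g(y)+C .
\]
The ratio $\ell(x')/\ell(x)$ is bounded, so $R_x(y)\le Ce^{\alpha g(y)}$. Also $R_x(y)\to1$ for each $y$, because $g'\to0$. Now (\ref{H}) follows from (\ref{mom}) and dominated convergence.

Next we locate $x_t$. With $\psi(s)=-\log\EE[e^{-sT}]$, (\ref{kappa}) reads $\psi(\kappa(u))=\log\varphi(u)$. As $s\downarrow0$ we have $\psi'(s)\to a$, and $s\psi''(s)\to0$ by dominated convergence. Hence
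\[
\kappa'(u)\to\rho,\qquad u\kappa''(u)\to0,\qquad u\downarrow0 .
\]
On $[ct/2,t]$ the map $x\mapsto t[1-\kappa'(g'(x))]$ therefore has values $(c+o(1))t$ and derivative $o(1)$. It has a unique fixed point $x_t$, and $x_t\sim ct$. We write $\theta=\theta_t$, and note that $t\theta\to\infty$ and $t\theta^{p+1}\to0$.

Take $\delta$ so small that $g'(\delta t)\ge3\theta$ for large $t$. Let $u\in[\theta/2,3\theta/2]$. By concavity, $uy\le g(y)/2$ for $y\le\delta t$. Taylor's formula and (\ref{mom}) then give, uniformly in $u$,
\[
\varphi_t(u):=\EE[e^{uB};B\le\delta t]=\varphi(u)+o(1/t).
\]
The root $s$ of $\psi(s)=\log\varphi_t(u)$ is thus $\kappa(u)+o(1/t)$. By (\ref{app}) in the Appendix, uniformly in $u$,
\begin{equation}\label{mgf}
M_t(u):=\EE\Big[e^{uA_t};\max_{1\le i\le N_t}B_i\le\delta t\Big]=\EE\big[\varphi_t(u)^{N_t}\big]\sim e^{t\kappa(u)} .
\end{equation}

Let $\widehat\PP$ have density $e^{\theta A_t}\one(\max_{1\le i\le N_t}B_i\le\delta t)/M_t(\theta)$ with respect to $\PP$. Put
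\[
\Delta=A_t-t\kappa'(\theta)=x_t-(t-A_t),\qquad\Delta_*=\Delta\sqrt{\theta/t}.
\]
By (\ref{mgf}) there are numbers $v_t\to0$ such that $\widehat\EE[e^{y\Delta_*}]\le2e^{v_ty^2}$ for $|y|\le\sqrt{\theta t}/2$. Hence $\Delta_*\to0$ in $\widehat\PP$-probability, and $\widehat\PP(\Omega_t)\to1$. Taking $y=\pm z/(4\delta)$, we also get, for large $t$,
\begin{equation}\label{subg}
\widehat\PP(|\Delta_*|>z)\le4e^{-z^2/(5\delta)},\qquad0\le z\le2\delta\sqrt{\theta t}.
\end{equation}
On $\Omega_t$ we have $|\Delta_*|\le2\delta\sqrt{\theta t}$. The right side of (\ref{local}) equals
\[
M_t(\theta)\,e^{-t\theta\kappa'(\theta)}\,\Fb(x_t)\;\widehat\EE\Big[\frac{\ell(x_t-\Delta)}{\ell(x_t)}\,e^{\,g(x_t)-g(x_t-\Delta)-\theta\Delta};\;\Omega_t\Big].
\]
On $\Omega_t$ the ratio of the $\ell$'s is bounded, and it tends to one in probability. The exponent lies between $0$ and $C_2\Delta_*^2$, with $C_2$ independent of $\delta$, because $|g''|=O(\theta/t)$ on $[ct/2,3ct/2]$. If $10\delta C_2<1$, then (\ref{subg}) shows that the integrand is bounded in $L^2$. So the expectation tends to one, and (\ref{saddle}) follows from (\ref{mgf}).

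For Corollary \ref{C1} we take $g(x)=\nu x^r$, so that $\ell(x)\sim Mx^{q+1-r}/(\nu r)$. Now $\kappa$ is smooth on $[0,\infty)$ and $\kappa''(0)=\sigma^2$. With $z=t^{r-1}$ and $\xi=x_t/t$, the equations for $x_t$ become
\[
\xi=1-\kappa'(\theta),\qquad\theta=\nu rz\,\xi^{r-1}.
\]
They define smooth functions $\xi(z)$ and $\theta(z)$ for small $z\ge0$, with $\xi(0)=c$. Formula (\ref{saddle}) reads $\PP(\V>t)\sim\ell(ct)\,e^{t\Psi(z)}$, where
\begin{equation}\label{Psi}
\Psi(z)=-\nu z\,\xi^r+\kappa(\theta)-\theta\,(1-\xi).
\end{equation}
We have $\Psi(0)=0$, $\Psi'(z)=-\nu\,\xi(z)^r$, and
\[
\xi(z)=c-\sigma^2\beta z-\Big[\frac{(1-r)\sigma^4}{c}+\frac{\kappa'''(0)}2\Big]\beta^2z^2+O(z^3).
\]
This gives $\Psi(z)=-\nu c^rz+d_2z^2+d_3z^3+\cdots$ with the stated coefficients. Since $tz^l\to0$ for $l>1/(1-r)$, the corollary follows from Taylor's formula.

\section{Derivation of the criterion for the reduced-load equivalence}

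We now work under the assumptions of Theorem \ref{T3}, so $w=1$, $G=F$ and $0<\sigma<\infty$. Let $S(t)$ be the service that the tagged job would receive in $[0,t]$ if it never left. Then $S(t)$ is independent of $B_0$, and $\{\V>t\}=\{B_0>S(t)\}$. By work conservation, $S(t)-(t-A_t)$ is the work held by the other jobs at time $t$, less the work found at time $0$. This difference is tight by Lemma \ref{L4}. The central limit theorem for $A_t$ therefore gives
\begin{equation}\label{clt}
\big(S(t)-ct\big)/\sqrt t\;\Rightarrow\;\sigma\mathcal N,
\end{equation}
where $\mathcal N$ is standard normal.

\medskip\noindent\emph{Necessity of (\ref{R1}).}
Assume (\ref{RL}), and put $f_t(z)=\Fb(ct+z\sqrt t)/\Fb(ct)$. By Helly's theorem, any sequence $t\to\infty$ has a subsequence along which $f_t$ converges pointwise to a nonincreasing $f:\mathbb R\to[0,\infty]$, with $f(0)=1$. Applying (\ref{RL}) at $t'=t+z\sqrt t/c$ gives
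\[
\EE\big[f_t\big((S(t')-ct)/\sqrt t\big)\big]\sim f_t(z).
\]
By (\ref{clt}) and Fatou's lemma, $\EE[f(z+\sigma\mathcal N)]\le f(z)$ for all $z$. Thus $f$, evaluated along a centered Gaussian random walk started at $0$, is a nonnegative supermartingale, and it converges a.s. The walk is unbounded in both directions and $f$ is monotone, so $f\equiv1$. This proves (\ref{R1}).

\medskip\noindent\emph{Necessity of (\ref{R2}).}
The ratio $\Fb(S(t))/\Fb(ct)$ now tends to one in probability, and its mean tends to one by (\ref{RL}). It therefore converges in $L^1$. So for events $\mathcal D=\mathcal D_t$ determined by the input other than $B_0$,
\begin{equation}\label{scheffe}
\PP(\mathcal D)\to0\quad\text{implies}\quad\PP(\V>t,\;\mathcal D)=o(\Fb(ct)).
\end{equation}

Put $x=ct$ and $p_0=\PP(\sigma\mathcal N>\sqrt c)>0$. Choose $\omega$ so that $|U_l|\le\omega|l|$ for all $l$, with probability at least $1-p_0/3$. We consider the indices $i<0$ and $1\le i\le x/\omega$. Put $y_i=B_i-\omega|i|$ for $i<0$, and $y_i=B_i$ for $i>0$. Let $\mathcal D$ be the event that $y_i>\sqrt x$ for one of these indices. Since $\EE[B^2]<\infty$,
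\[
\PP(\mathcal D)\le\big[x\Fb(\sqrt x)+\Fb_I(\sqrt x)\big]/\omega\to0 .
\]
Define
\[
\mathcal A_i=\{x/2<B_0\le x-\sqrt x,\;\;y_i>x-B_0,\;\;\omega i<2B_0-x\}.
\]
Comparing sums with integrals, we find for large $x$ that
\begin{align*}
\sum_i\PP(\mathcal A_i)&\ge\frac1\omega\int_{(x/2,\;x-\sqrt x]}\big[(2b-x-2\omega)\Fb(x-b)+\Fb_I(x-b)\big]F(db)\ge\frac{J(x)}{2\omega}.
\end{align*}
Here we used $\Fb(y)=o(\Fb_I(y))$, which holds because $F$ is long-tailed.

Let $\mathcal C$ be the event that $\mathcal D$ fails, that $|U_l|\le\omega|l|$ for all $l$, and that
\[
A_t-\sqrt x-C_1(1+\Gamma_t)^2\ge\rho t .
\]
Then $\PP(\mathcal C)\ge p_0/2$ for large $t$. Let $\mathcal C_i$ be the same event for the input in which $B_i$ is replaced by an independent copy. It is independent of $\mathcal A_i$. On $\mathcal A_i\cap\mathcal C_i$, $i$ is the only one of our indices with $y_i>\sqrt x$. These events are therefore disjoint and contained in $\mathcal D$.

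We claim that $\V>t$ on $\mathcal A_i\cap\mathcal C_i$. Apply Lemma \ref{L4} to the resampled input, with $0$ and $i$ as the changed jobs. It shows that the jobs other than $0$ and $i$ receive at least $\rho t$ units of service in $[0,t]$, even if job $0$ never leaves. So $S(t)$ plus the service of job $i$ in $[0,t]$ is at most $x$. Suppose that $S(t)\ge B_0$. Then job $i$ receives at least $\min(B_i,B_0-\omega i)$ if $i>0$, and at least $\min(y_i,B_0)$ if $i<0$. Both exceed $x-B_0$, a contradiction. This proves the claim, and hence
\[
\PP(\V>t,\;\mathcal D)\ge p_0\,J(x)/(4\omega).
\]
Now (\ref{R2}) follows from (\ref{scheffe}).

\medskip\noindent\emph{Sufficiency.}
Assume (\ref{R1}) and (\ref{R2}). By (\ref{clt}) and Fatou's lemma, $\liminf\PP(\V>t)/\Fb(ct)\ge1$. For the upper bound, note first that
\[
\PP\big(B_0+\min(B^e,B_0)>x\big)\le\Fb(x-\sqrt x)+J(x)/m .
\]
So (\ref{He}) holds, and the results of Section 3 apply.

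We first remove the jobs found at time $0$. Let $S^0(t)$ be defined like $S(t)$, but without these jobs. Under PS, removing jobs does not slow down the others. Indeed, as long as all residual sizes are ordered, so are the queue lengths, and this preserves the order of the residual sizes. Both systems do $t$ units of work, so
\[
S^0(t)\le S(t)+\sum_j\min(r_j,S(t)).
\]
Thus $\V>t$ implies $Z>S^0(t)$. The variable $S^0(t)$ is independent of $Z$, and $S^0(t)\ge X_t$. By Lemma \ref{L3} and (\ref{Xlarge}), it remains to prove that
\begin{equation}\label{goal}
\limsup_{t\to\infty}\PP\big(B_0>S^0(t)\big)/\Fb(ct)\le1 .
\end{equation}

We separate the jobs larger than $\sqrt t$. Take independent i.i.d.\ sequences $(B_i')$ and $(H_i)$, distributed as $B$ and $B\one(B>\sqrt t)$. The law of $B$ given $B\le\sqrt t$ is stochastically smaller than that of $\min(B,\sqrt t)$. So we may construct $B_i$, $i\ge1$, in such a way that $B_i=H_i$ if $H_i>0$, and $B_i\le\min(B_i',\sqrt t)$ otherwise. Let $\mathcal G$ be generated by $(T_i,B_i')_{i\ge1}$, and put
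\[
A_t'=\sum_{i=1}^{N_t}\min(B_i',\sqrt t),\qquad X=(t-A_t')^+ .
\]
With $K$ as in (\ref{good}), let $n$ be the least good integer for the sequence $(u_j,b_j)=(U_j,B_j')$. It is $\mathcal G$-measurable, its law does not depend on $t$, and it has an exponential tail.

Let $I=\{1\le i\le N_t:H_i>0\}$ and $k=|I|$. No job receives more than $S^0(U_i)$ by time $U_i$. For $i\le N_t$ this gives
\[
U_i\le(1+k+|I_n|)\,S^0(U_i)+\sum_{l\le i,\;l\notin I_n}B_l' .
\]
Conditions (ii) and (iii) then show that $S^0(U_i)\ge\eta i/(1+k+n)$ when $i>nK$. Hence, for all $1\le i\le N_t$,
\[
S^0(U_i)\ge v_i:=(i/\Lambda_k-K)^+,\qquad\Lambda_k=2(n+k)/\eta .
\]
Job $i$ receives at most $S^0(t)-v_i$ by time $t$. So $B_0>S^0(t)$ implies
\begin{equation}\label{overlap}
B_0+\sum_{i\in I}\min\big(H_i,(B_0-v_i)^+\big)>X .
\end{equation}

Fix $k$, and put $h_i(b)=b+\min(H_i,(b-v_i)^+)$. Let $x\ge0$. If $0<b\le x-\sqrt x$ and $h_i(b)>x$, then $H_i>x-b$, $b>x/2$ and $i<\Lambda_k(2b-x+K)$. Therefore
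\begin{equation}\label{kernel}
\sum_{i=1}^{N_t}\PP\big(H_i>0,\;h_i(B_0)>x\,\big|\,\mathcal G\big)\le\big[CN_t\Fb(\sqrt t)+\Lambda_k\,\epsilon_t\big]\,\Fb(x),
\end{equation}
where the first term accounts for $B_0>x-\sqrt x$, and
\[
\epsilon_t=\sup_{x\ge0}\frac1{\Fb(x)}\int_{(x/2,\;x-\sqrt x]}(2b-x+K)\,\Fb\big(\max(x-b,\sqrt t)\big)\,F(db).
\]
The integral is at most $CJ(x)$, because $\Fb\le C\Fb_I$. It is also at most $(x+K)\Fb(\sqrt t)$. Hence $\epsilon_t\to0$ by (\ref{R2}).

Each $h_i$ is an increasing bijection of $[0,\infty)$, and $h_i(b)-b$ is nonnegative and nondecreasing. We can therefore iterate (\ref{kernel}) exactly as in the proof of (\ref{merge}). With $\zeta_t=CN_t\Fb(\sqrt t)+2n\epsilon_t/\eta$, (\ref{overlap}) yields
\begin{align}
\PP\big(B_0>S^0(t)\,\big|\,\mathcal G\big)&\le\Fb(X)\sum_{k\ge0}\frac{(\zeta_t+2k\epsilon_t/\eta)^k}{k!}\nonumber\\
&\le\Fb(X)\Big[e^{2\zeta_t}+\sum_{k\ge1}(4e\epsilon_t/\eta)^k\Big].\label{last}
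\end{align}
The last sum is deterministic and tends to zero.

It remains to take expectations. We have
\[
\EE\big[e^{-T/\sqrt t}\big]\le e^{-a/\sqrt t+\EE[T^2]/t},\qquad\EE\big[e^{\min(B,\sqrt t)/\sqrt t}\big]\le e^{m/\sqrt t+\EE[B^2]/t}.
\]
Chernoff's bound thus gives a constant $c_2>0$ such that, for large $t$ and all $z\ge1$,
\begin{equation}\label{chern}
\PP\big(N_t>\lambda t+z\sqrt t\big)+\PP\big(A_t'>\rho t+3mz\sqrt t\big)\le Ce^{-c_2z}.
\end{equation}
Since $t\Fb(\sqrt t)\to0$ and $n$ has an exponential tail, $e^{2\zeta_t}\to1$ in $L^2$.

Put $W_t=(A_t'-\rho t)^+/\sqrt t$, so that $\Fb(X)\le\Fb(ct-W_t\sqrt t)$. By (\ref{R1}) and (\ref{chern}), the ratio $\Fb(ct-W_t\sqrt t)/\Fb(ct)$ tends to one in probability. Condition (\ref{R1}) also implies that $y\mapsto\Fb(y^2)$ is long-tailed. By (\ref{potter}) for that function, the ratio is at most $C_\delta e^{\delta W_t}$ for every $\delta>0$. By (\ref{chern}) it therefore tends to one in $L^2$. Now (\ref{goal}) follows from (\ref{last}) and the Cauchy--Schwarz inequality. This proves Theorem \ref{T3}.

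\appendix
\section{Appendix}

We prove the renewal estimate used in (\ref{mgf}). Let $z>1$ and $s>0$ satisfy $z\,\EE[e^{-sT}]=1$. Then
\begin{equation}\label{app}
\EE\big[z^{N_t}\big]\sim e^{st}\qquad\text{as }s\downarrow0\text{ and }st\to\infty .
\end{equation}

Let $\mathbf Q$ be the law under which the $T_i$ are i.i.d.\ with density $ze^{-sT}$ with respect to their original law. Since $U_{N_t+1}>t$,
\[
1=\sum_{n\ge0}\mathbf Q(N_t=n)=\EE\big[z^{N_t+1}e^{-sU_{N_t+1}}\big]\le z\,e^{-st}\,\EE\big[z^{N_t}\big].
\]
As $z\to1$, this is the lower bound. For the upper bound we use $1-1/z\le as$ to write
\[
\EE\big[z^{N_t}\big]=1+(1-1/z)\sum_{n\ge1}z^n\,\PP(U_n\le t)\le1+as\,e^{st}\sum_{n\ge1}\EE_{\mathbf Q}\big[e^{-s(t-U_n)};U_n\le t\big].
\]
Under $\mathbf Q$, any interval of length $h$ contains on average at most $1+\EE_{\mathbf Q}[N_h]$ renewal epochs. So the last sum is at most $(1+\EE_{\mathbf Q}[N_h])/(1-e^{-sh})$. For fixed $h$,
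\[
\EE_{\mathbf Q}[N_h]\le\sum_{n\ge1}z^n\,\PP(U_n\le h)\to\EE[N_h],
\]
because $\PP(U_n\le h)$ decays geometrically. Hence
\[
\limsup e^{-st}\,\EE\big[z^{N_t}\big]\le a\,(1+\EE[N_h])/h .
\]
The right side tends to one as $h\to\infty$, by the elementary renewal theorem.

\end{document}
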